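\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\ve{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1} ({\it #2}).}

\begin{document}
\title{Uniqueness and critical dimensions in the homogenization of monotone operators with oscillating Fourier conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider monotone elliptic and parabolic equations in a periodically perforated domain in $\R^N$, with a centered nonlinear Fourier condition on the holes. Piatnitski and Rybalko proved homogenization along subsequences and left open the uniqueness of the limit. Under their assumptions we show that, for $L^2$ data and a large zero order coefficient, the original and the homogenized elliptic problems are uniquely solvable and the whole family of solutions converges, provided $N\le8$. All three assertions can fail for $N\ge9$; there they hold for data in $L^{N/4}$, and this exponent is sharp. For the parabolic problem with a Lipschitz flux, uniqueness of the limit holds for $N\le6$ and can fail for $N\ge7$.
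\end{abstract}

\section{Introduction}

We study the asymptotic behaviour, as $\ve\to0$, of the problem
\begin{equation}\label{ell}
\begin{cases}
-\Div a(Du_\ve,x/\ve)+\lambda u_\ve=f&\text{in }\Omega_\ve,\\
a(Du_\ve,x/\ve)\cdot\nu=g(u_\ve,x/\ve)&\text{on }S_\ve,\\
a(Du_\ve,x/\ve)\cdot\nu=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega_\ve$ is obtained from a domain $\Omega\subset\R^N$ by removing an $\ve$-periodic array of holes with total boundary $S_\ve$. The flux $a$ is strongly monotone, and $g(u,\cdot)$ has zero mean over the boundary of a hole for each $u$. We also treat the evolution problem
\begin{equation}\label{par}
\partial_tu_\ve-\Div a(Du_\ve,x/\ve)=f\ \text{ in }\Omega_\ve\times(0,T),\qquad u_\ve(0)=\tilde u,
\end{equation}
with the same boundary conditions.

Linear problems of this kind were homogenized in \cite{BPC}, and variational ones in \cite{CP}. The general case is due to Piatnitski and Rybalko \cite{PR}, whose work is our starting point. They proved that subsequences of solutions converge to solutions of
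\begin{equation}\label{hell}
-\Div A(DU,U)-b(DU,U)+\lambda U=f\ \text{ in }\Omega,\qquad A(DU,U)\cdot\nu=0\ \text{ on }\partial\Omega,
\end{equation}
and, respectively, of
\begin{equation}\label{hpar}
\partial_tU-\Div A(DU,U)-b(DU,U)=f,\qquad A(DU,U)\cdot\nu|_{\partial\Omega}=0,\qquad U(0)=\tilde u.
\end{equation}
They obtained uniqueness for (\ref{hell}) with large $\lambda$ when $N\le3$, for (\ref{hpar}) when $N=2$, and for both when $a$ or $g$ is linear. The remaining cases were posed as an open problem, and no uniqueness result was obtained for (\ref{ell}).

Related limit equations arise from large centered potentials in the bulk; in \cite{DS} the convergence of the whole sequence is conditional on uniqueness. The recent papers \cite{DKT1,DKT2} prove uniqueness for degenerate parabolic problems with a monotone surface reaction of order $\ve$, or with a surface flux independent of the unknown. They rely on monotonicity, which is absent here. We know of no later progress on the question raised in \cite{PR}.

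We answer this question, and the answer depends on the dimension. For $f\in L^2$ and large $\lambda$, the passage to a subsequence can be removed from the main theorem of \cite{PR} exactly when $N\le8$. We also find the optimal order of $\lambda$ in terms of $f$, and the sharp integrability of $f$ in higher dimensions. For (\ref{hpar}) with Lipschitz $a$, the critical dimension is six.

The difference of two solutions satisfies an energy inequality with the potential $V=|Du|/(1+|u|)$. The equation controls local means of $V^2$ by those of $|f|$. Thus $f$ may behave like the inverse fourth power of a length before $V$ reaches the critical inverse square. We exploit this by means of the Fefferman--Phong inequality \cite{F,CF}. In the examples, a source of size $R^{-4}$ makes the solution oscillate with period of order $R^2$ in a ball of radius $R$, and these oscillations support a second solution.

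Section \ref{s2} contains the assumptions and the statements. The elliptic theorem is deduced in Section \ref{s3} from three estimates, which are established in Sections \ref{s4} and \ref{s5}. Section \ref{s6} is concerned with the parabolic problem, and Section \ref{s7} with the examples.

\section{Presentation of main results}\label{s2}

Let $N\ge2$, $Y=(-1/2,1/2)^N$, and let $G\Subset Y$ be a nonempty open set with Lipschitz boundary $S$, such that $Y^*=Y\setminus\overline G$ is connected. For a bounded Lipschitz domain $\Omega$ put
\[
I_\ve=\{m\in\mathbb Z^N:\ve(m+Y)\subset\Omega\},\quad
\Omega_\ve=\Omega\setminus\bigcup_{m\in I_\ve}\ve(m+\overline G),\quad
S_\ve=\bigcup_{m\in I_\ve}\ve(m+S),
\]
and $\Omega_0=\Omega$. There are linear extension operators $P_\ve:H^1(\Omega_\ve)\to H^1(\R^N)$, bounded both in $L^2$ and in $H^1$ uniformly in $\ve\in[0,1]$ (see \cite{ACDP}). Hence Sobolev inequalities hold in $\Omega_\ve$ with uniform constants. We write $\|\cdot\|_r$ for the $L^r$ norm over the relevant domain and omit the measures in integrals.

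The assumptions are those of \cite{PR}:
\begin{itemize}
\item[(i)] $a\in C(\R^N;L^\infty(Y))$ and $g\in C(\R;L^\infty(S))$, both extended periodically in $y$;
\item[(ii)] $(a(\xi,y)-a(\zeta,y))\cdot(\xi-\zeta)\ge\kappa|\xi-\zeta|^2$ with $\kappa>0$;
\item[(iii)] $|a(\xi,y)|\le C(1+|\xi|)$, $|g(u,y)|\le C(1+|u|)$, $|g'_u(u,y)|\le C$, and
\[
|g'_u(u,y)-g'_u(v,y)|\le C|u-v|(1+|u|+|v|)^{-1};
\]
\item[(iv)] $\int_Sg(u,y)=0$ for all $u\in\R$.
\end{itemize}
We call $a$ \emph{Lipschitz} if $|a(\xi,y)-a(\zeta,y)|\le C|\xi-\zeta|$. This is assumed only where stated.

Let $z=z(y;\xi,u)$ be the solution, unique up to a constant, of the cell problem
\begin{equation}\label{cell}
z-\xi\cdot y\in H^1_{per}(Y^*),\qquad \int_{Y^*}a(Dz,y)\cdot D\phi=\int_Sg(u,y)\phi\quad\forall\phi\in H^1_{per}(Y^*).
\end{equation}
The effective coefficients are given by
\[
|Y^*|A(\xi,u)=\int_{Y^*}a(Dz,y)-\int_Sg(u,y)y,\qquad |Y^*|b(\xi,u)=\int_Sg'_u(u,y)z.
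\]
In the notation of \cite{PR}, $|Y^*|A=a^*-g^*$ and $|Y^*|b=b^*+(g^*)'(u)\cdot\xi$. Set
\[
\langle\F_\ve(u),\phi\rangle=\int_{\Omega_\ve}a(Du,x/\ve)\cdot D\phi-\int_{S_\ve}g(u,x/\ve)\phi,\qquad
\langle\F_0(u),\phi\rangle=\int_\Omega(A\cdot D\phi-b\phi),
\]
with $A$ and $b$ evaluated at $(Du,u)$. Problems (\ref{ell}) and (\ref{hell}) are then the cases $\ve>0$ and $\ve=0$ of
\begin{equation}\label{op}
\F_\ve(u)+\lambda u=f,\qquad u\in H^1(\Omega_\ve).
\end{equation}
Solutions of (\ref{hpar}) are sought in $L^2(0,T;H^1(\Omega))$, with time derivative in the dual space. We use the following known result.

\begin{thm}[\cite{PR}]\label{thPR}
Assume {\rm(i)--(iv)}. There are $\lambda_0\ge1$ and $\ve_0\in(0,1]$ such that, for $\lambda\ge\lambda_0$, $0<\ve\le\ve_0$ and $f\in L^2(\Omega)$, problem (\ref{ell}) is solvable, and its solutions are bounded in $H^1(\Omega_\ve)$ uniformly in $\ve$. Any sequence of solutions with $\ve\to0$ has a subsequence such that $P_\ve u_\ve$ converges weakly in $H^1(\Omega)$ to a solution $U$ of (\ref{hell}), and the two-scale limit of the gradients equals $D_yz(y;DU,U)$ for $y\in Y^*$.

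For $f\in L^2(\Omega\times(0,T))$ and $\tilde u\in L^2(\Omega)$, problem (\ref{par}) has a unique solution. Any sequence $\ve\to0$ has a subsequence along which $P_\ve u_\ve$ converges weakly in $L^2(0,T;H^1(\Omega))$ to a solution of (\ref{hpar}).
\end{thm}

Our main result is

\begin{thm}\label{thE}
Assume {\rm(i)--(iv)} and let $\max\{2,N/4\}\le p<\infty$. There are $\delta,c>0$ and $\lambda_1\ge\lambda_0$, independent of $f$ and $\ve$, with the following property. If $f\in L^p(\Omega)$, $\lambda\ge\lambda_1$ and
\begin{equation}\label{cond}
\|(|f|-\sqrt\lambda)_+\|_p\le\delta\lambda^{2-N/(2p)},
\end{equation}
then (\ref{op}) has exactly one solution $u_\ve$ for each $\ve\in[0,\ve_0]$. For all $v\in H^1(\Omega_\ve)$, with $w=u_\ve-v$,
\begin{equation}\label{stab}
\langle\F_\ve(u_\ve)-\F_\ve(v),w\rangle+\lambda\|w\|_2^2\ge c(\|Dw\|_2^2+\lambda\|w\|_2^2).
\end{equation}
As $\ve\to0$, the whole family converges, in the sense of Theorem \ref{thPR}, to the unique solution of (\ref{hell}).
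\end{thm}

\begin{rem}
For fixed $f\in L^p$, condition (\ref{cond}) holds for all large $\lambda$, by dominated convergence. Thus every $f\in L^2$ is covered when $N\le8$, and every $f\in L^{N/4}$ when $N\ge9$. If $p>N/4$, it suffices that
\begin{equation}\label{thr}
\lambda\ge C\bigl(1+\|f\|_p^{2p/(4p-N)}\bigr).
\end{equation}
By (\ref{stab}), any solution $v$ with another right-hand side $\tilde f\in L^2$ satisfies $\|u_\ve-v\|_{H^1}\le C\|f-\tilde f\|_2$, uniformly in $\ve$.
\end{rem}

\begin{thm}\label{thP}
Assume {\rm(i)--(iv)}, $f\in L^2(\Omega\times(0,T))$, $\tilde u\in L^2(\Omega)$, and one of the conditions
\begin{itemize}
\item[\rm(a)] $N\le4$;
\item[\rm(b)] $a$ is Lipschitz and $N\le6$;
\item[\rm(c)] $a$ is Lipschitz, $N\ge7$, $f\in L^{(N+2)/4}(\Omega\times(0,T))$ and $\tilde u\in L^{N/3}(\Omega)$.
\end{itemize}
Then (\ref{hpar}) has a unique solution, and the whole family of solutions of (\ref{par}) converges to it.
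\end{thm}

The restrictions on $f$ in these theorems cannot be relaxed.

\begin{thm}\label{thX}
For any $N\ge2$, $\Omega$ and $G$, there are a Lipschitz flux $a$ and a function $g$, smooth in $u$, which satisfy {\rm(i)--(iv)} and have the following properties, for some $C$ and $\lambda_2$.
\begin{itemize}
\item[\rm(a)] For each $\lambda\ge\lambda_2$ there is $f$, with $\|f\|_p\le C\lambda^{2-N/(2p)}$ for all $p\ge2$, such that (\ref{hell}) has at least two solutions. Moreover, for all small $\ve$ problem (\ref{ell}) has two solutions $u^0_\ve,u^1_\ve$ with $\liminf_{\ve\to0}\|u^1_\ve-u^0_\ve\|_2>0$.
\item[\rm(b)] If $N\ge9$, there is a single $f$ in weak $L^{N/4}(\Omega)$, hence in $L^p$ for all $p<N/4$ and in particular in $L^2$, for which the conclusions of {\rm(a)} hold for every $\lambda\ge\lambda_2$, with $\ve$ running through a sequence $\ve_j\to0$.
\item[\rm(c)] If $N\ge7$, there is $f$ belonging to $L^p(\Omega\times(0,T))$ for all $p<(N+2)/4$, in particular to $L^2$, such that (\ref{hpar}) with $\tilde u=0$ has at least two solutions.
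\end{itemize}
\end{thm}

\begin{rem}
Alternating between $u^0_\ve$ and $u^1_\ve$ gives a family of solutions with no limit. Part (a) shows that the exponent in (\ref{thr}) is optimal. It also shows that the threshold for $\lambda$ must depend on $f$ in every dimension, contrary to a parenthetical remark on $N=2$ in Section 7 of the arXiv version of \cite{PR}. We do not know whether the Lipschitz condition is needed in Theorem \ref{thP}(b),(c), or whether the exponent $N/3$ for $\tilde u$ is optimal.
\end{rem}

\section{Proof of the uniqueness result for the stationary problem}\label{s3}

For $X\in\R^N$, let $Q_\rho(X)$ be the cube of side $2\rho$ centered at $X$. For $X=(x,t)\in\R^{N+1}$, let $Q_\rho(X)=Q_\rho(x)\times(t-\rho^2,t+\rho^2)$. In both cases $[h]_\rho(X)$ denotes the mean of $h$ over $Q_\rho(X)$, functions being extended by zero.

Put $\ell(u)=\operatorname{sign}(u)\log(1+|u|)$, so that $|D\ell(u)|=|Du|/(1+|u|)$. To $u\in H^1(\Omega_\ve)$ we associate a potential $V_\ve$. We let $V_0=|D\ell(u)|$. For $\ve>0$, on each perforated cell $\ve(m+Y^*)$, $m\in I_\ve$, the function $V_\ve$ equals the mean of $|D\ell(u)|$ over that cell; it vanishes elsewhere.

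\begin{prop}\label{pMon}
For $\ve\in[0,1]$, $u,v\in H^1(\Omega_\ve)$ and $w=u-v$,
\[
\langle\F_\ve(u)-\F_\ve(v),w\rangle\ge c\|Dw\|_2^2-C\int_{\Omega_\ve}(1+V_\ve)w^2 .
\]
\end{prop}

\begin{prop}\label{pMor}
Let $p$ be as in Theorem \ref{thE}. There is $C$ such that, if $\ve\in[0,1]$, $0<\delta\le1$, $\lambda\ge\max\{C,\delta^{-6}\}$, (\ref{cond}) holds and $u$ solves (\ref{op}), then
\[
[V_\ve^2]_\rho\le C\delta\rho^{-4}\quad\text{in }\R^N,\qquad 0<\rho\le\lambda^{-1/2}.
\]
\end{prop}

The third ingredient is a local form of the Fefferman--Phong inequality. Given $\rho_0>0$, put $\rho_j=2^{-j}\rho_0$ and $Ih=\sum_{j\ge0}\rho_j[h]_{\rho_j}$.

\begin{lem}\label{FP}
Let $s>1$, and let $V\ge0$, defined on $\R^N$ or $\R^{N+1}$, satisfy $[V^s]_\rho^{1/s}\le\gamma\rho^{-2}$ everywhere for $\rho\le\rho_0$. Then $\|V^{1/2}Ih\|_2\le C\gamma^{1/2}\|h\|_2$, where $C=C(N,s)$. In the case of $\R^N$,
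\begin{equation}\label{FPe}
\int Vw^2\le C\gamma\bigl(\|Dw\|_2^2+\rho_0^{-2}\|w\|_2^2\bigr)\qquad\forall w\in H^1(\R^N).
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thE}]
Let $u_\ve$ be any solution of (\ref{op}); one exists by Theorem \ref{thPR}, also for $\ve=0$. By Proposition \ref{pMor} we may apply (\ref{FPe}) to $P_\ve w$, with $s=2$, $\gamma=C\delta^{1/2}$ and $\rho_0=\lambda^{-1/2}$. This gives
\[
\int_{\Omega_\ve}V_\ve w^2\le C\delta^{1/2}(\|Dw\|_2^2+\lambda\|w\|_2^2).
\]
Choose first $\delta$ small and then $\lambda_1$ large. Proposition \ref{pMon} yields (\ref{stab}), and hence uniqueness for every $\ve\in[0,\ve_0]$. All subsequential limits in Theorem \ref{thPR} therefore coincide.
\end{proof}

\section{Auxiliary results and proof of Proposition \ref{pMon}}\label{s4}

\step{1}{The effective coefficients} The next estimates are close to those in \cite[Section 7]{PR}. Write $\Delta A=A(\xi,u)-A(\zeta,v)$, $\Delta b=b(\xi,u)-b(\zeta,v)$ and $V=|\xi|/(1+|u|+|v|)$.

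\begin{lem}\label{lCoef}
For some $\alpha>0$,
\begin{gather}
|A(\xi,u)|+|b(\xi,u)|\le C(1+|\xi|+|u|),\label{S1}\\
\Delta A\cdot(\xi-\zeta)\ge\alpha|\xi-\zeta|^2-C(u-v)^2,\label{S2}\\
\Delta A\cdot(\xi-\zeta)-\Delta b\,(u-v)\ge\alpha|\xi-\zeta|^2-C(1+V)(u-v)^2.\label{S3}
\end{gather}
If $a$ is Lipschitz, then
\begin{equation}\label{S4}
|\Delta A|\le C(|\xi-\zeta|+|u-v|),\qquad|\Delta b|\le C|\xi-\zeta|+C(1+V)|u-v|.
\end{equation}
\end{lem}

\begin{proof}
Let $z,z'$ correspond to $(\xi,u),(\zeta,v)$ and have zero mean over $Y^*$, and put $\hat z=z-z'$. The Poincar\'e and trace inequalities bound the traces of $\hat z$ on $S$ and $\partial Y$ by $C\|D\hat z\|_2$. Comparing opposite faces of $Y$, we get $|\xi-\zeta|\le C\|D\hat z\|_2$.

Testing (\ref{cell}) with $z-\xi\cdot y$ gives $\|Dz\|_2\le C(1+|\xi|+|u|)$, and (\ref{S1}) follows. Testing the two cell problems with $\hat z-(\xi-\zeta)\cdot y$ gives
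\[
|Y^*|\Delta A\cdot(\xi-\zeta)=\int_{Y^*}(a(Dz,y)-a(Dz',y))\cdot D\hat z-\int_S(g(u,y)-g(v,y))\hat z,
\]
which is at least $\kappa\|D\hat z\|_2^2-C|u-v|\|D\hat z\|_2$. Also
\[
|Y^*||\Delta b|\le\int_S|g'_u(v,y)\hat z|+\int_S|g'_u(u,y)-g'_u(v,y)||z|\le C\|D\hat z\|_2+C(1+V)|u-v|.
\]
This proves (\ref{S2}) and (\ref{S3}). For Lipschitz $a$ we have $|\Delta A|\le C(\|D\hat z\|_2+|u-v|)$. The identity above then gives $\|D\hat z\|_2\le C(|\xi-\zeta|+|u-v|)$, whence (\ref{S4}).
\end{proof}

\step{2}{Proof of Proposition \ref{pMon}} For $\ve=0$ use (\ref{S3}). Let $\ve>0$, and consider one cell $Y^*_m=\ve(m+Y^*)$ with hole boundary $S_m$. If $\langle h\rangle$ denotes the mean over $Y^*_m$, the Poincar\'e and trace inequalities in $W^{1,1}$ give, after scaling,
\begin{equation}\label{tr}
\int_{S_m}|h-\langle h\rangle|\le C\int_{Y_m^*}|Dh|,\qquad \ve\int_{S_m}|h|\le C\int_{Y_m^*}(|h|+\ve|Dh|).
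\end{equation}
The function $\Psi(u,w,y)=(g(u,y)-g(u-w,y))w$ has zero mean in $y\in S$. By (iii), $|\partial_w\Psi|\le C|w|$ and $|\partial_u\Psi|\le Cw^2/(1+|u|)$. Define constants $\bar u,\bar w$ by $\ell(\bar u)=\langle\ell(u)\rangle$ and $\bar w|\bar w|=\langle w|w|\rangle$. Then $\bar w^2\le\langle w^2\rangle$, and
\[
|\Psi(u,w,y)-\Psi(\bar u,\bar w,y)|\le C\bigl|w|w|-\bar w|\bar w|\bigr|+C\bar w^2|\ell(u)-\ell(\bar u)|.
\]
By (iv) and (\ref{tr}),
\[
\Bigl|\int_{S_m}\Psi(u,w,x/\ve)\Bigr|\le C\int_{Y_m^*}(|w||Dw|+V_\ve w^2).
\]
It remains to sum over $m$ and to use (ii) and Young's inequality.\hfill$\square$

\step{3}{Proof of Lemma \ref{FP}} The lemma is essentially known; see \cite{F,CF}, and \cite{K} for parabolic versions. We include the dyadic argument, in the spirit of \cite{P,SW}, because it covers both geometries.

Take nested grids of boxes $P$ with sides $\rho_P=\rho_j$, $j\ge0$ (and length $\rho_P^2$ in time). Let $\mathcal M$ be the maximal operator over the boxes $P$ and their concentric triples $3P$. For $h,\phi\ge0$,
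\[
\int(Ih)V^{1/2}\phi\le C\sum_P\rho_Ph_{3P}\int_PV^{1/2}\phi,
\]
where $h_{3P}$ is the mean of $h$ over $3P$. For $k\in\mathbb Z$, let $\mathcal S_k$ consist of the maximal boxes with $h_{3P}>2^k$. These are disjoint and lie in $\{\mathcal Mh>2^k\}$. Each box with $2^k<h_{3P}\le2^{k+1}$ is contained in one of them. Summing a geometric series over sub-boxes, we bound the last sum by
\[
C\sum_k2^k\sum_{P\in\mathcal S_k}\rho_P\int_PV^{1/2}\phi.
\]
Let $r<2$ be the exponent conjugate to $2s$. By H\"older's inequality and the hypothesis, $\rho_P\int_PV^{1/2}\phi\le C\gamma^{1/2}\int_P(\mathcal M\phi^r)^{1/r}$. Hence
\[
\int(Ih)V^{1/2}\phi\le C\gamma^{1/2}\int(\mathcal Mh)(\mathcal M\phi^r)^{1/r}\le C\gamma^{1/2}\|h\|_2\|\phi\|_2 .
\]
In $\R^N$ we have $|[w]_\rho-[w]_{\rho/2}|\le C\rho[|Dw|]_\rho$. Therefore $|w|\le CI(|Dw|+|w|/\rho_0)$ a.e., and (\ref{FPe}) follows.\hfill$\square$

\section{Local estimates and proof of Proposition \ref{pMor}}\label{s5}

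\step{1}{A weighted energy inequality} Let $\theta$ be Lipschitz, piecewise $C^1$ and strictly increasing, with $\theta(0)=0$. Let $R>0$, $\ve\le R\le1$, and let either $\omega=e^{-|x-x_0|/R}$ or $\omega\equiv1$. We claim that a solution $u$ of (\ref{op}) satisfies
\begin{equation}\label{E}
\int_{\Omega_\ve}\omega\bigl(\theta'|Du|^2+\lambda u\theta\bigr)\le C\int_{\Omega_\ve}\omega\Bigl(|f||\theta|+(1+u^2)\theta'+\frac{1+|u|+|Du|}{R}|\theta|\Bigr),
\end{equation}
where $\theta,\theta'$ are evaluated at $u$, and $C$ is independent of $\theta,R,x_0,\ve,\lambda$.

Test the equation with $\omega\theta(u)$. For $\ve=0$, (\ref{E}) follows from (\ref{S1}) and its consequence, via (\ref{S2}), $A(\xi,u)\cdot\xi\ge c|\xi|^2-C(1+u^2)$. For $\ve>0$ the bulk terms are estimated in the same way.

To treat the surface term, let $\Theta$ be a primitive of $|\theta(u)|+(1+|u|)\theta'(u)$. Then $|\partial_u(g\theta)|\le C\Theta'$. On the cell $Y^*_m$ the weight $\omega$ is comparable to its value $\omega_m$ at the center, and $|\omega-\omega_m|\le C\omega_m\ve/R$. Choose $\bar u$ with $\Theta(\bar u)=\langle\Theta(u)\rangle$ and subtract $\omega_mg(\bar u,x/\ve)\theta(\bar u)$, whose integral is zero. By (\ref{tr}),
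\begin{align*}
\Bigl|\int_{S_m}\omega g\theta\Bigr|&\le C\omega_m\int_{S_m}\Bigl(|\Theta(u)-\Theta(\bar u)|+\frac\ve R(1+|u|)|\theta|\Bigr)\\
&\le C\int_{Y_m^*}\omega\Bigl(\Theta'(u)|Du|+\frac{1+|u|}R|\theta|\Bigr).
\end{align*}
Young's inequality, applied to $(1+|u|)\theta'|Du|$, completes the proof of (\ref{E}).

\step{2}{Higher integrability} Put $\vartheta=N/(4p)\le1$ and $f_1=(|f|-\sqrt\lambda)_+$, so that $\|f_1\|_p\le\delta\lambda^{2-2\vartheta}$. We show that
\begin{equation}\label{L2p}
\|u\|_{2p}\le C\delta\lambda^{1-\vartheta}.
\end{equation}
Let $k=2p-1\ge3$ and $u_M=\min\{|u|,M\}$. Use (\ref{E}) with $\omega\equiv1$, $R=1$ and $\theta=uu_M^{k-2}$. Set $Z=|u|u_M^{(k-2)/2}$ and $\hat u=Z^{2/k}$. Then $\theta'$ is comparable to $u_M^{k-2}\le\hat u^{k-2}$, while $|\theta|\le\hat u^{k-1}$ and $|\theta|\le|u|\theta'$. For $\lambda\ge C$, Young's inequality gives
\[
\|DZ\|_2^2+\lambda\|Z\|_2^2\le C\int_{\Omega_\ve}\bigl((f_1+\sqrt\lambda)\hat u^{k-1}+\hat u^{k-2}\bigr).
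\]
Since $\hat u^k=Z^2$, another application of Young's inequality yields
\[
\|DZ\|_2^2+\lambda\|Z\|_2^2\le C\|f_1\|_p\|\hat u\|_{2p}^{k-1}+C\lambda^{1-k/2}.
\]
As $\frac12-\frac k{4p}=\frac\vartheta N$, the Gagliardo--Nirenberg inequality gives
\[
\|\hat u\|_{2p}^k=\|Z\|_{4p/k}^2\le C\lambda^{\vartheta-1}(\|DZ\|_2^2+\lambda\|Z\|_2^2)<\infty.
\]
Thus $\|\hat u\|_{2p}\le C\lambda^{\vartheta-1}\|f_1\|_p+C\lambda^{-1/6}$. Letting $M\to\infty$ and using $\lambda^{-1/6}\le\delta$, we obtain (\ref{L2p}).

\step{3}{The Morrey estimate} Now let $\omega=e^{-|x-x_0|/R}$ and $m_R(h)=R^{-N}\int_{\Omega_\ve}\omega h$. With $\theta=u$, inequality (\ref{E}) implies
\[
m_R(|Du|^2)\le CR^2m_R(f^2)+CR^{-2}m_R(1+u^2).
\]
With $\theta=u/(1+|u|)$ we have $|\theta|\le1$ and $\theta'|Du|^2=|D\ell(u)|^2$. Consequently,
\begin{align*}
m_R(|D\ell(u)|^2)&\le Cm_R(|f|)+CR^{-1}m_R(1+|u|+|Du|)\\
&\le Cm_R(f^2)^{1/2}+CR^{-2}m_R(1+u^2)^{1/2}.
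\end{align*}
By H\"older's inequality, (\ref{cond}) and (\ref{L2p}), the right-hand side is at most
\[
C\bigl(\sqrt\lambda+\delta\lambda^{2-2\vartheta}R^{-4\vartheta}+R^{-2}+\delta\lambda^{1-\vartheta}R^{-2-2\vartheta}\bigr)\le C\delta(\lambda^2+R^{-4}).
\]
Given $\rho\le\lambda^{-1/2}$, take $R=\max\{\rho,\ve\}$. Jensen's inequality on the cells that meet $Q_\rho(x_0)$ gives $[V_\ve^2]_\rho(x_0)\le Cm_R(|D\ell(u)|^2)\le C\delta\rho^{-4}$.\hfill$\square$

\section{Uniqueness for the parabolic problem (\ref{hpar})}\label{s6}

In view of Theorem \ref{thPR}, only uniqueness has to be proved. Let $u,v$ be two solutions in $\mathcal O=\Omega\times(0,T)$, and put
\[
w=u-v,\qquad V=\frac{|Du|}{1+|u|+|v|}\le|D\ell(u)|,\qquad F=1+|f|+|u|+|Du|\in L^2(\mathcal O).
\]
By (\ref{S3}),
\begin{equation}\label{W}
\frac d{dt}\|w\|_2^2+2\alpha\|Dw\|_2^2\le C\int_\Omega(1+V)w^2,\qquad Vw^2\le|Du||w|.
\end{equation}
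Throughout this section $s=8/7$ and $\rho\le1$.

\step{1}{Interior estimates} The second estimate below uses truncation in the manner of \cite{BG}, applied to the derivatives of $u$.

\begin{lem}\label{lInt}
Let $Q_{4\rho}(X)\subset\mathcal O$ and $\Lambda=[F^2]_{4\rho}^{1/2}(X)$. Then $[|D^2u|^2]_{3\rho}(X)\le C\rho^{-2}\Lambda^2$. If $a$ is Lipschitz, then also
\begin{equation}\label{int}
[|D\ell(u)|^s]_\rho(X)\le C\Lambda^{s/2}+C\rho^{-2s/3}\Lambda^{s/3}.
\end{equation}
\end{lem}

\begin{proof}
Let $D_h$ be a difference quotient in $x_i$, $u_h=D_hu$, and let $\zeta$ be a smooth cutoff in $Q_{4\rho}$, equal to one on $Q_{3\rho}$. Test the equation for $u_h$ with $\zeta^2u_h$. By (\ref{S2}), $D_hA\cdot Du_h\ge\alpha|Du_h|^2-Cu_h^2$. In the terms $\int D_hA\cdot D(\zeta^2)u_h$ and $\int D_h(f+b)\zeta^2u_h$, move $D_h$ to the other factor and use $\|D_{-h}\phi\|_2\le\|\partial_i\phi\|_2$. For small $h$, and with norms over $Q_{4\rho}$, both terms are then bounded by $C\|F\|_2(\rho^{-1}\|\zeta Du_h\|_2+\rho^{-2}\|F\|_2)$. The term containing $\partial_t\zeta$ is at most $C\rho^{-2}\|F\|_2^2$. This proves the first assertion.

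Let $a$ be Lipschitz. If $\rho\Lambda\le1$, then (\ref{int}) follows from $|D\ell(u)|\le F$. Otherwise put $k_0=\Lambda^{1/2}+(\Lambda/\rho^2)^{1/3}$, so that $k_0\rho\ge1$. The derivative $u_i=\partial_iu$ satisfies $\partial_tu_i-\Div J=\partial_i(f+b)$, where $J=\partial_i(A(Du,u))$. By (\ref{S2}) and (\ref{S4}),
\[
|J|\le C(|Du_i|+|u_i|),\qquad J\cdot Du_i\ge\alpha|Du_i|^2-Cu_i^2.
\]
Let $T_k$ be the truncation at the levels $\pm k$. Test with $\zeta^2T_k(u_i)$, where now $\zeta$ is a cutoff in $Q_{3\rho}$, equal to one on $Q_{2\rho}$. Every term containing a derivative of $\zeta$ carries a factor bounded by $k$. Using the first assertion, we get
\begin{equation}\label{Tk}
[|DT_k(u_i)|^2]_{2\rho}\le C(\Lambda^2+k\rho^{-2}\Lambda)\le Ckk_0^3\qquad(k\ge k_0).
\end{equation}
Set $\psi(u)=\int_0^u(1+|\tau|)^{-s}d\tau$ and $\sigma(\tau)=\operatorname{sign}(\tau)(|\tau|^{s-1}-k_0^{s-1})_+$. The function $\psi$ is bounded, $\sigma$ is Lipschitz, and
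\[
|\partial_i\ell(u)|^s\le Ck_0^s+C\sigma(u_i)\,\partial_i\psi(u),\qquad \sigma(u_i)\,\partial_i\psi(u)\ge0.
\]
Multiply by a cutoff in $Q_{2\rho}$ and integrate by parts in $x_i$. Splitting $\{|u_i|>k_0\}$ into dyadic ranges and using (\ref{Tk}), we find
\[
[|\partial_i\ell(u)|^s]_\rho\le Ck_0^s+C\sum_{k=2^jk_0,\ j\ge1}k^{s-2}(kk_0^3)^{1/2}+C\rho^{-1}\Lambda^{s-1}.
\]
The sum is at most $Ck_0^s$, because $s<3/2$. Since $\Lambda\le k_0^3\rho^2$, the last term is at most $Ck_0^s(k_0\rho)^{2s-3}\le Ck_0^s$.
\end{proof}

\step{2}{Passage to the boundary} The following observation applies both to $\mathcal D=\Omega$ and to $\mathcal D=\mathcal O$. Let $h_1,h_2\ge0$ vanish outside $\mathcal D$. Suppose that, whenever $r\le\rho$ and $Q_{4r}(X)\subset\mathcal D$, the mean $[h_1]_r(X)$ is bounded by a finite sum of terms $Cr^{-\gamma}[h_2]_{4r}^\tau(X)$, with $\gamma\ge0$, $\tau>0$ and $\gamma+\tau<1$. Then, for \emph{every} $X$,
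\begin{equation}\label{Wh}
[h_1]_\rho(X)\le C\sum\rho^{-\gamma}[h_2]_{C\rho}^\tau(X).
\end{equation}
Indeed, if $Q_{4\rho}(X)\not\subset\mathcal D$, cover $Q_\rho(X)\cap\mathcal D$ by Whitney boxes $Q_r$ with $r\le\rho$, such that the boxes $Q_{4r}\subset\mathcal D\cap Q_{C\rho}(X)$ have bounded overlap. As $\partial\Omega$ is Lipschitz, those with $r\sim2^{-j}\rho$ have total measure at most $C2^{-j}|Q_\rho|$. By H\"older's inequality they contribute at most $C\sum2^{-j(1-\gamma-\tau)}\rho^{-\gamma}[h_2]_{C\rho}^\tau$ to the mean. Summation over $j$ gives (\ref{Wh}).

\step{3}{Proof of Theorem \ref{thP}{\rm(a)}} Let $d=\min\{1,\operatorname{dist}(x,\partial\Omega),\sqrt t,\sqrt{T-t}\}$. Lemma \ref{lInt}, summed over Whitney boxes, shows that $h=F+d|D^2u|\in L^2(\mathcal O)$. Fix $t$, take means in $x$ only, and set
\[
\rho_0=\min\{1,\sqrt t,\sqrt{T-t},\delta^2/\|h(t)\|_2\},\qquad\delta>0.
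\]
Let $r\le\rho_0$ and $Q_{4r}(x)\subset\Omega$. Integrating $|D\ell(u)|^2=Du\cdot D(u/(1+|u|))$ by parts against a cutoff, we get $[V^2]_r\le Cr^{-1}[h^2]_{4r}^{1/2}$. Hence $[V^s]_r\le Cr^{-s/2}[h^2]_{4r}^{s/4}$. Since $3s/4<1$ and $N\le4$, (\ref{Wh}) gives
\[
[V^s]_\rho^{1/s}\le C\rho^{-2}\bigl(\rho^{3-N/2}\|h(t)\|_2\bigr)^{1/2}\le C\delta\rho^{-2},\qquad\rho\le\rho_0.
\]
For small $\delta$, (\ref{FPe}) and (\ref{W}) imply
\[
\frac d{dt}\|w\|_2^2\le\Bigl(\frac1{2t}+\mu(t)\Bigr)\|w\|_2^2,\qquad\mu\in L^1(0,T')\ \text{ for all }T'<T.
\]
On the other hand, (\ref{W}) also gives $\|w(t)\|_2\le C\int_0^t(\|w\|_2+\|Du\|_2)\le C\sqrt t$. The nonincreasing function $t^{-1/2}\|w(t)\|_2^2\exp(-\int_0^t\mu)$ thus tends to zero as $t\to0$, and so $w=0$.

\step{4}{A Morrey estimate in cases {\rm(b)} and {\rm(c)}} We first check that
\begin{equation}\label{F0}
\sup_X\rho^8[F^2]_\rho(X)\to0\quad\text{as }\rho\to0.
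\end{equation}
For $N\le6$ this follows from $F\in L^2(\mathcal O)$. In case (c), put $q=N/3$, test the equation with $uu_M^{q-2}$, and let $Z=|u|u_M^{(q-2)/2}$. Gronwall's lemma and the embedding of $L^\infty L^2\cap L^2H^1$ in $L^{2(N+2)/N}$ give
\[
\|Z\|_{2(N+2)/N}^2\le C\bigl(1+\|\tilde u\|_q^q+\|f\|_{(N+2)/5}\|Z\|_{2(N+2)/N}^{2(q-1)/q}\bigr).
\]
Letting $M\to\infty$, we see that $u\in L^{(N+2)/3}(\mathcal O)$. Next test with $\zeta^2u$, where $\zeta$ is a cutoff in $Q_{2\rho}(x,t)$ which need not vanish on $\partial\mathcal O$. This yields
\[
\rho^8[|Du|^2]_\rho\le C\rho^6[1+u^2]_{2\rho}+C\rho^{10}[f^2]_{2\rho}+C\rho^{6-N}\int_{Q_{2\rho}(x)\cap\Omega}\tilde u^2.
\]
By H\"older's inequality, $\rho^8[f^2]_{2\rho}$, $\rho^6[u^2]_{2\rho}$ and the last term are controlled by the squared local norms of $f$, $u$ and $\tilde u$ in $L^{(N+2)/4}$, $L^{(N+2)/3}$ and $L^{N/3}$. These tend to zero uniformly, which proves (\ref{F0}).

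Since $2s/3+s/6<1$, estimates (\ref{int}) and (\ref{Wh}) give
\[
\rho^2[V^s]_\rho^{1/s}\le C(\rho^8[F^2]_{C\rho})^{1/4}+C(\rho^8[F^2]_{C\rho})^{1/6}.
\]
Thus, for any $\gamma>0$, the hypothesis of Lemma \ref{FP} holds in $\R^{N+1}$ once $\rho_0$ is small enough.

\step{5}{End of the proof in cases {\rm(b)} and {\rm(c)}} Extend $w$ by zero for $t<0$. By (\ref{S4}),
\[
\partial_tw-\Div H=h_0,\qquad|H|\le C(|Dw|+|w|),\quad|h_0|\le C(|Dw|+|w|+V|w|).
\]
Fix $\tau\le T$, let $\tilde w=P_0w$, and replace all functions by zero for $t>\tau$. For $(x,t)\in\Omega\times(0,\tau)$ and small $\rho$, the Lipschitz property of $\Omega$ provides $\phi_\rho\in C_0^\infty(\Omega\cap Q_\rho(x))$ with $\int\phi_\rho=1$ and $|\phi_\rho|+\rho|D\phi_\rho|\le C\rho^{-N}$. Put $w_\rho=\rho^{-2}\int_{t-\rho^2}^t\int_\Omega w\phi_\rho$. The equation tested with $\phi_\rho$ controls the variation of $\int w\phi_\rho$ in time. The Poincar\'e inequality for $\tilde w$ controls $\int w(\phi_\rho-\phi_{\rho/2})$. Together they give
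\[
|w_\rho-w_{\rho/2}|\le C\rho[|D\tilde w|+|\tilde w|]_\rho+C\rho^2[V|w|]_\rho.
\]
At Lebesgue points $w_\rho\to w(x,t)$. Moreover $[h]_\rho\le C[[h]_\rho]_\rho$ for $h\ge0$. Summing over $\rho=\rho_j$, we therefore obtain
\[
|w|\le CI(|D\tilde w|+|\tilde w|/\rho_0)+CI\bigl(I(V|w|)\bigr).
\]
The operator $I$ is symmetric, so by Lemma \ref{FP} both $V^{1/2}I$ and $IV^{1/2}$ have norm at most $C\gamma^{1/2}$ in $L^2$. Hence
\[
\|V^{1/2}w\|_2\le C\gamma^{1/2}(\|Dw\|_2+\rho_0^{-1}\|w\|_2)+C\gamma\|V^{1/2}w\|_2,
\]
with norms over $\Omega\times(0,\tau)$. The left-hand side is finite by (\ref{W}). For small $\gamma$ we absorb the last term and insert the result in (\ref{W}), integrated over $(0,\tau)$. This gives $\|w(\tau)\|_2^2\le C\int_0^\tau\|w\|_2^2$, so that $w=0$.\hfill$\square$

\section{Examples of non-uniqueness}\label{s7}

\step{1}{Choice of $a$ and $g$} For $\beta\in L^\infty(S)$ with zero mean, let $\chi\in H^1_{per}(Y^*)$ satisfy $\int_{Y^*}D\chi\cdot D\phi=\int_S\beta\phi$ for all periodic $\phi$. Choose $\beta\ne0$ subject to the $N$ linear conditions $\int_S\beta y=\int_{Y^*}D\chi$. Since $\chi$ is harmonic and nonconstant, $D\chi\ne0$ a.e. Put $n=D\chi/|D\chi|$ in $Y^*$, $n=0$ in $G$, and
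\[
W(\xi,y)=\tfrac12|\xi|^2-\tfrac16|\xi|\,\xi\cdot n(y),\qquad a=D_\xi W,\qquad g(u,y)=\varphi(u)\beta(y).
\]
Here $\varphi$ is smooth, $\varphi(u)=0$ for $u\le1$, $0\le\varphi'\le1$, and $\varphi'(u)=1$ for $u\ge2$. The Hessian of $|\xi|\,\xi\cdot n$ has norm at most $3$, so the eigenvalues of $D^2_\xi W$ lie in $[1/2,3/2]$. Thus $a$ is Lipschitz, and (i)--(iv) hold.

We have $a(\xi,y)\cdot D\chi\le\xi\cdot D\chi-\frac16|\xi||D\chi|$. Testing (\ref{cell}) with $\chi$, we obtain
\begin{equation}\label{pos}
\int_S\beta z=\int_{Y^*}D\chi\cdot Dz\ge\frac16\int_{Y^*}|Dz||D\chi|+\varphi(u)\|D\chi\|_2^2\ge c|\xi|.
\end{equation}
For the last step, regard the preceding expression as a function of $\xi$ and of the parameter $\varphi\ge0$. It is continuous, positively homogeneous of degree one, and positive away from the origin. In particular,
\begin{equation}\label{bpos}
b(\xi,u)\ge c\varphi'(u)|\xi|.
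\end{equation}
For $u\le1$ we have $b=0$ and $A(\xi,u)=A_0(\xi)$, where $A_0$ is the effective flux of the problem with $g=0$. It is Lipschitz and strongly monotone, and $A_0(0)=0$.

Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on the unit ball $B_1$. Below, $K\ge1$ is a large constant.

\step{2}{The stationary problem} Take $\lambda_0$ so that Theorem \ref{thPR} applies both to $(a,g)$ and to $(a,0)$. For $\lambda\ge\lambda_0$, let $u_\ve^0$ be the unique solution of (\ref{ell}) with $g$ replaced by zero. If $|u^0_\ve|\le2/3$, it also solves (\ref{ell}) itself.

\begin{lem}\label{lB}
Let $U\in C_0^\infty(\Omega)$, $|U|\le1/4$, and $f=-\Div A_0(DU)$. There is $\ve(U)>0$ such that $|u_\ve^0|\le2/3$ for all $\ve<\ve(U)$ and all $\lambda\ge\lambda_0$.
\end{lem}

\begin{proof}
Let $U_\ve$ solve (\ref{ell}) with $g=0$, $\lambda=\lambda_0$ and the bounded right-hand side $f+\lambda_0U$. By Theorem \ref{thPR}, $P_\ve U_\ve\to U$ in $L^2(\Omega)$. Thus $m(k)=|\{|U_\ve|>k\}|$ satisfies $m(3/10)\to0$. Test with $\operatorname{sign}(U_\ve)(|U_\ve|-k)_+$ and use a Sobolev embedding with exponent $r>2$. This gives $(k'-k)^rm(k')\le Cm(k)^{r-1}$ for $k'>k>0$. By Stampacchia's iteration \cite[Lemme 4.1]{St}, $|U_\ve|\le3/10+Cm(3/10)^{(r-2)/r}\le1/3$ for small $\ve$. Since
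\[
-\Div a(DU_\ve,x/\ve)+\lambda(U_\ve\pm\tfrac13)=f+\lambda_0(U\pm\tfrac13)+(\lambda-\lambda_0)(U_\ve\pm\tfrac13),
\]
the comparison principle yields $|u^0_\ve-U_\ve|\le1/3$.
\end{proof}

For a ball $B_{2R}(x_0)\Subset\Omega$ with $R\le1$, define
\[
U_{x_0,R}=\frac14\eta\Bigl(\frac{x-x_0}R\Bigr)\sin\frac{Kx_1}{R^2},\qquad f_{x_0,R}=-\Div A_0(DU_{x_0,R}).
\]
Then $|f_{x_0,R}|\le CK^2R^{-4}$, and $f_{x_0,R}$ vanishes outside this ball.

\begin{lem}\label{lTwo}
There are $K$ and $\lambda_2$ with the following property. Let $\lambda\ge\lambda_2$, $\lambda R^2\le1$, and let $f\in L^2(\Omega)$ coincide with $f_{x_0,R}$ in $B_{2R}(x_0)$. Suppose that $|u_\ve^0|\le2/3$ for $\ve$ in a set accumulating at zero. Then the non-uniqueness conclusions of Theorem \ref{thX}{\rm(a)} hold for $\ve$ in this set.
\end{lem}

\begin{proof}
The functions $P_\ve u_\ve^0$ converge to the solution $u^0$ of $-\Div A_0(Du^0)+\lambda u^0=f$ with zero flux on $\partial\Omega$. As $|u^0|\le2/3$, this function solves (\ref{hell}). Write $U=U_{x_0,R}$ and $B=B_R(x_0)$. Since $|u^0-U|\le1$, Caccioppoli's inequality for the difference of the two equations gives $\int_B|D(u^0-U)|^2\le C(R^{-2}+\lambda)R^N$. Hence, for large $K$,
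\begin{equation}\label{osc}
\int_B|Du^0|\ge\int_B|DU|-CR^{N-1}\ge cKR^{N-2}-CR^{N-1}.
\end{equation}
Here and below in this proof, $c$ and $C$ do not depend on $K$, $R$, $\lambda$ or $f$.

Let $\Phi(u)=\int_0^u\varphi$. Solutions of (\ref{ell}) are the critical points of $E_\ve-\Sigma_\ve$, where
\[
E_\ve(u)=\int_{\Omega_\ve}\Bigl(W(Du,x/\ve)+\frac\lambda2u^2-fu\Bigr),\qquad\Sigma_\ve(u)=\int_{S_\ve}\beta(x/\ve)\Phi(u).
\]
By (\ref{tr}),
\begin{equation}\label{Sig}
|\Sigma_\ve(u)|\le C\|(u-1)_+\|_2\|Du\|_2.
\end{equation}
Thus $E_\ve-\Sigma_\ve$ is coercive for $\lambda\ge\lambda_2$. It is weakly lower semicontinuous by compactness of the trace, so it has a minimizer $u_\ve^1$.

Put $v=4\eta((x-x_0)/R)$. Since $u^0_\ve$ minimizes $E_\ve$ and $D^2_\xi W$ is bounded,
\[
E_\ve(u_\ve^0+v)-E_\ve(u_\ve^0)\le C(\|Dv\|_2^2+\lambda\|v\|_2^2)\le CR^{N-2}.
\]
The function $\Phi(u_\ve^0+v)$ is supported in $B_{2R}(x_0)$. For small $\ve$, the equation for $\chi$ therefore gives
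\[
\Sigma_\ve(u_\ve^0+v)=\int_{\Omega_\ve}\varphi(u_\ve^0+v)\,(D\chi)(x/\ve)\cdot(Du_\ve^0+Dv).
\]
The first factor is bounded and converges in measure, and the functions $|D\chi|^2(x/\ve)$ are equi-integrable. So we can pass to the two-scale limit. By (\ref{pos}), (\ref{osc}) and the inequality $\varphi(u^0+v)\ge1$ in $B$,
\begin{align*}
\lim_{\ve\to0}\Sigma_\ve(u_\ve^0+v)&=\int_\Omega\varphi(u^0+v)\int_{Y^*}D\chi\cdot\bigl(D_yz(y;Du^0,0)+Dv\bigr)\\
&\ge cKR^{N-2}-CR^{N-1}.
\end{align*}
Fix $K$ large. For small $\ve$ we then have
\[
E_\ve(u_\ve^1)-\Sigma_\ve(u_\ve^1)\le E_\ve(u_\ve^0)-R^{N-2}\le E_\ve(u_\ve^1)-R^{N-2},
\]
so that $\Sigma_\ve(u^1_\ve)\ge R^{N-2}$. The solutions $u^1_\ve$ are bounded in $H^1(\Omega_\ve)$, and (\ref{Sig}) shows that $\|(u_\ve^1-1)_+\|_2$ is bounded away from zero. Hence so is $\|u^1_\ve-u^0_\ve\|_2$. Any limit point of $P_\ve u^1_\ve$ solves (\ref{hell}) and exceeds one on a set of positive measure, so it differs from $u^0$.
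\end{proof}

\noindent{\it Proof of Theorem \ref{thX}{\rm(a)}.} Fix $x_0\in\Omega$ and enlarge $\lambda_2$ so that $B_{2R}(x_0)\Subset\Omega$ for $R=\lambda^{-1/2}$. Apply Lemmas \ref{lB} and \ref{lTwo} to $f=f_{x_0,R}$. We have $\|f\|_p\le CR^{N/p-4}=C\lambda^{2-N/(2p)}$.\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{thX}{\rm(b)}.} We superpose such sources, hiding all the later ones in a hole at each step. Let $O_0=\Omega$ and $R_0=1$. Given an open set $O_{j-1}$, choose $B_{2R_j}(x_j)\Subset O_{j-1}$ with $R_j\le R_{j-1}/2$. Choose $\ve_j<1/j$, smaller than $\ve(\sum_{i\le j}U_{x_i,R_i})$, and so small that $O_{j-1}\setminus\overline{B_{2R_j}(x_j)}$ contains a whole $\ve_j$-cell. Let $O_j$ be a ball in the hole of that cell.

The balls $B_{2R_j}(x_j)$ are disjoint. The function $f=\sum_jf_{x_j,R_j}$ satisfies $|\{|f|>\tau\}|\le C\tau^{-N/4}$, and therefore belongs to $L^2$ when $N\ge9$. On $\Omega_{\ve_j}$ it equals the sum of its first $j$ terms. By Lemma \ref{lB}, $|u^0_{\ve_j}|\le2/3$ for all $j$ and all $\lambda\ge\lambda_0$. Given $\lambda\ge\lambda_2$, apply Lemma \ref{lTwo} in any of the balls with $\lambda R_j^2\le1$.\hfill$\square$

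\step{3}{The parabolic problem} We define the source from a prescribed unstable solution concentrating at $t=0$, as Vishik \cite{V} did for the Euler equations. The mechanism of instability here is different.

Let $N\ge7$, and measure $x$ from a point of $\Omega$. Let $\vartheta(t)\in[0,1]$ be a smooth cutoff, equal to one near $t=0$ and supported where $t<T$ and $B_{2\sqrt t}\Subset\Omega$. Put
\[
U=\frac{\vartheta(t)}4\,\eta\Bigl(\frac x{\sqrt t}\Bigr)\sin\frac{Kx_1}t,\qquad f=\partial_tU-\Div A_0(DU).
\]
Then $|f|\le C_Kt^{-2}$, and $f=0$ for $|x|>2\sqrt t$. Hence $f\in L^p(\mathcal O)$ for all $p<(N+2)/4$. Since $|U|\le1/4$, the function $U$ solves (\ref{hpar}) with $\tilde u=0$.

Let $r_j=2^{-j}$ and $D_j=B_{r_j}\times(r_j^2,2r_j^2)$. Fix $j_0$ such that $\vartheta=1$ on $[0,9r_{j_0}^2]$. For $j>j_0$, Theorem \ref{thPR} provides a solution $u_j$ of (\ref{hpar}) with $\tilde u=0$ and source $f_j=f+|DU|\mathbf 1_{D_j}$. Note that $f_j\to f$ in $L^2(\mathcal O)$. By (\ref{bpos}), (\ref{S2}) and (\ref{S4}), the difference $w=u_j-U$ satisfies
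\begin{gather}
\partial_tw-\Div H=\mu:=b(Du_j,u_j)+|DU|\mathbf 1_{D_j}\ge0,\label{sup}\\
|H|\le C(|Dw|+|w|),\qquad H\cdot Dw\ge\alpha|Dw|^2-Cw^2,\label{str}
\end{gather}
with constants independent of $K$ and $j$. Testing with the negative part of $w$ shows that $w\ge0$.

We use the weak Harnack inequality \cite[Theorem 1.2]{T} in the following form. If $r_i\le1$ and $w\ge0$ satisfies $\partial_tw-\Div H\ge0$ and (\ref{str}) in $B_{4r_i}\times(0,9r_i^2)$, then the mean of $w$ over $D_i$ is at most $C\operatorname{ess\,inf}_{D_{i-1}}w$. We claim that, for $K$ large and all $i>j_0$,
\begin{equation}\label{ind}
\mu\ge c|DU|-C|Dw|\ \text{ in }D_i\quad\Longrightarrow\quad w\ge3\ \text{ in }D_{i-1}.
\end{equation}
Write $r=r_i$. Let $\zeta$ be a cutoff in $D_i$, equal to one on $D'=B_{r/2}\times(5r^2/4,7r^2/4)$. Testing (\ref{sup}) with $\zeta^2(w+M)^{-2}$, where $M\ge1$, we get
\[
\int\frac{\mu\zeta^2}{(w+M)^2}+2\int\frac{\zeta^2H\cdot Dw}{(w+M)^3}=\int\frac{\partial_t\zeta^2}{w+M}+\int\frac{H\cdot D\zeta^2}{(w+M)^2}.
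\]
By (\ref{str}) and Young's inequality, all terms linear in $|Dw|$ are absorbed by the second integral, including the one that comes from the lower bound on $\mu$. What remains is
\[
\int_{D'}\frac{|DU|}{(w+M)^2}\le\frac{Cr^N}M .
\]
In $D'$ we have $\partial_1U=(K/4t)\cos(Kx_1/t)$. For large $K$, therefore, $|DU|\ge K/(16r^2)$ on at least half of $D'$. If $w\le M$ on three quarters of $D'$, it follows that $M\ge c_1K$, with $c_1>0$ independent of $K$, $i$ and $j$. Taking $M=c_1K/2$, we conclude that $w>c_1K/2$ on a quarter of $D'$. The weak Harnack inequality gives $w\ge c_2K$ in $D_{i-1}$, which proves (\ref{ind}).

The hypothesis of (\ref{ind}) holds for $i=j$, by the choice of $f_j$. It also holds whenever $w\ge3$ in $D_i$, since then $u_j\ge2$ and (\ref{bpos}) applies. By downward induction, $u_j-U\ge3$ in $D_{j_0}$ for all $j>j_0$.

Finally, the $u_j$ are bounded in $L^2(0,T;H^1(\Omega))$, and their time derivatives are bounded in the dual space. By the Aubin--Lions lemma a subsequence converges in $L^2(\mathcal O)$. Subtracting the equations and using (\ref{S1}) and (\ref{S2}), we get $\|D(u_i-u_j)\|_2^2\le C\|u_i-u_j\|_2$. So the gradients converge strongly, and the limit $u$ solves (\ref{hpar}) with source $f$ and $\tilde u=0$. Since $u-U\ge3$ in $D_{j_0}$, Theorem \ref{thX}(c) is proved.\hfill$\square$

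\end{document}
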